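\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ma}{\mathcal M_{\bf a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Gradient H\"older estimates for Isaacs operators]{Gradient H\"older estimates for\\ non-uniformly elliptic Isaacs operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior $C^{1,\alpha}$ estimates for viscosity solutions of $F(D^2u)=f$ when $F$ is strictly elliptic only with respect to some of the eigenvalues of the Hessian. Almost half of the eigenvalues may be missing, and no convexity, smoothness or rotation invariance is assumed. For the weighted partial traces $\sum a_i\lambda_i(D^2u)$ in dimension $n\le5$ we obtain a complete answer: all solutions are $C^{1,\alpha}$ if and only if $a_1a_n>0$. Explicit operators in dimension five show that $\alpha$ can be arbitrarily small. Since the derivatives of a solution do not satisfy the strong maximum principle, the Krylov--Safonov theory cannot be applied to them. We replace it with a volume comparison for the caps of the convex hull of the gradient image.
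\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $\lambda_1(X)\le\dots\le\lambda_n(X)$ be the eigenvalues of a real symmetric matrix $X\in\mathcal S^n$, $n\ge2$. Ferrari and Vitolo \cite{FV} studied the class $\overline{\mathcal A}$ of weighted partial trace operators
\[
\Ma(X)=\sum_{i=1}^na_i\lambda_i(X),\qquad a_i\ge0,\quad {\bf a}\ne0,
\]
and its subclass $\mathcal A$, defined by $a_1>0$ and $a_n>0$. These Isaacs operators are in general neither convex nor concave, and they lose uniform ellipticity when one weight vanishes. For the class $\mathcal A$, the ABP and Harnack inequalities and H\"older estimates are proved in \cite{FV}, where the question of higher regularity is left open. The best interior result we know of in the literature is the recent Lipschitz estimate of Caneti and Ferrari \cite{CF}.

Here we prove H\"older continuity of the gradient. Our method uses only a partial ellipticity condition. Given a set of indices $J\subset\{1,\dots,n\}$ containing $1$ and $n$, and $\Lambda\ge1$, let $\mathcal E_J(\Lambda)$ be the class of all $F:\mathcal S^n\to\R$ such that $F(0)=0$ and
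\begin{equation}\label{ell}
X\le Y\quad\Longrightarrow\quad \sum_{i\in J}\big(\lambda_i(Y)-\lambda_i(X)\big)\le F(Y)-F(X)\le\Lambda\Tr(Y-X).
\end{equation}
For $J=\{1,\dots,n\}$ this is uniform ellipticity. Otherwise, let $z\ge1$ be the number of indices missing from $J$. Let $m_-$ be the number of indices preceding the first missing one, and $m_+$ the number of indices following the last missing one. We call $J$ \emph{admissible} if
\begin{equation}\label{adm}
z<n/2\qquad\text{and}\qquad z\le m_-+m_+.
\end{equation}
The second condition follows from the first one when the missing indices are consecutive, and it always holds when $z\le2$.

\begin{thm}[$C^{1,\alpha}$ estimate]\label{main}
Let $J$ be admissible and $F\in\mathcal E_J(\Lambda)$. Let $u$ be a bounded viscosity solution of $F(D^2u)=f$ in $B_1$, with $f$ continuous and bounded. Then $u\in C^{1,\alpha}(\overline B_{1/2})$ and
\begin{equation}\label{est}
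\|u\|_{C^{1,\alpha}(\overline B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}\big),
\end{equation}
where $\alpha\in(0,1)$ and $C$ depend only on $n$ and $\Lambda$.
\end{thm}

For instance, let $\mathcal P^-_k$ and $\mathcal P^+_l$ be the sums of the $k$ smallest and of the $l$ largest eigenvalues, where $k,l\ge1$ and $n/2<k+l<n$. Then Theorem \ref{main} applies to $\mathcal P_k^-+\mathcal P_l^++F_0$ for every Lipschitz degenerate elliptic $F_0$ with $F_0(0)=0$. For weighted partial traces we obtain the following results.

\begin{thm}\label{traces}
Let $\Ma\in\mathcal A$. Estimate \eqref{est} holds for the equation $\Ma(D^2u)=f$, with $\alpha$ and $C$ depending only on $\bf a$, in each of the following cases:

{\rm(i)} $a_i>0$ for all $i$ in an admissible set;

{\rm(ii)} $a_2+\dots+a_{n-1}\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $n$, $a_1$ and $a_n$.
\end{thm}

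\begin{cor}\label{five}
Let $n\le5$ and $\Ma\in\overline{\mathcal A}$. If $\Ma\in\mathcal A$, then estimate \eqref{est} holds. If $\Ma\notin\mathcal A$, then $\Ma(D^2u)=0$ has a viscosity solution which is not $C^1$.
\end{cor}

The heart of Theorem \ref{main} is a rigidity statement.

\begin{thm}[Liouville theorem]\label{liou}
Let $J$ be admissible and $F\in\mathcal E_J(\Lambda)$. Every globally Lipschitz viscosity solution of $F(D^2u)=0$ in $\R^n$ is affine.
\end{thm}

Once \eqref{est} is known, rescaling extends this to entire solutions with $u=o(|x|^{1+\alpha})$ at infinity. Our last result shows that $C^{1,\alpha}$ is the best possible regularity, already for weighted partial traces. It also shows that comparison with the Pucci operators, which gives the H\"older estimates of \cite{FV}, cannot give continuity of the gradient.

\begin{thm}\label{sharp}
Let $n=5$.

{\rm(i)} For every $\beta\in(0,1]$ there is $A>0$ such that, for each $b\in[0,1]$ and ${\bf a}=(1,b,A,b,1)$, the equation $\Ma(D^2u)=0$ has a solution in $B_1$ with polynomial boundary data which is not $C^{1,\beta}$ near the origin.

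{\rm(ii)} There is a rotation invariant, positively homogeneous, degenerate elliptic $F$, lying between two Pucci operators, for which $F(D^2u)=0$ has a globally Lipschitz solution that is not $C^1$.
\end{thm}

For $n\ge6$ Theorem \ref{traces} does not exhaust the class $\mathcal A$. For example, we do not know whether \eqref{est} holds for $\lambda_1+\lambda_3+\lambda_6$ in $\R^6$.

\vskip0.2cm

Let us place these results in the literature. The operators $\Ma$ arise from the two-player games of Blanc and Rossi \cite{BR}. After \cite{FV}, explicit H\"older exponents were found by Ferrari and Galise \cite{FG}, and a game-theoretic approach to H\"older continuity was developed in \cite{BHPR}. Vitolo \cite{V} proved a Lipschitz estimate under conditions at infinity. Caneti and Ferrari \cite{CF} showed that all solutions are locally Lipschitz if and only if $a_1+a_n>0$. They combine the Ishii--Lions method \cite{IL} with a Schur complement inequality, of which Lemma \ref{gain} below is an anisotropic version. The $C^{1,\alpha}$ estimate of Oberman and Silvestre \cite{OS} for $\lambda_1$ is of a different nature, because it comes from the boundary data.

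In the uniformly elliptic case \eqref{est} is proved by applying the Harnack inequality to difference quotients \cite[Section 5.3]{CC}. This breaks down as soon as one index is missing. As observed in \cite{FV}, the function $x_1^2+g(x_2)-x_3^2$ solves $\lambda_1+\lambda_3=0$ in $\R^3$ whenever $|g''|<2$. Its derivative $g'(x_2)$ can have an interior maximum without being constant.

We argue instead as follows. Let $K$ be the convex hull of the gradients of a Lipschitz entire solution which is not affine. For each direction $e$ we look for segments on which the slope of $u$ is almost maximal, and we reward their length $t$. Since these segments cannot be too long, at an optimal one $m_-+m_+$ eigenvalues of the Hessian are large. An ABP argument then bounds from below the volume of the set where $Du$ lies in the cap of $K$ with normal $e$. Relative to the natural size of this set, each missing index costs a factor $t$, and each large eigenvalue gains a factor close to $1/t$. Under \eqref{adm} the gain prevails, and the sets corresponding to the different directions do not fit in the unit ball. Maximal segments in blow-up limits were used for the infinity Laplacian in \cite{CEG}. Our covering lemma adapts the cap coverings of \cite{ELR,BL}.

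\vskip0.2cm

Section \ref{prelim} fixes the notation. Section \ref{aux} contains matrix inequalities, the Lipschitz estimate and the covering lemma. The volume comparison is carried out in Section \ref{abp}. Liouville theorems and $C^{1,\alpha}$ estimates follow in Sections \ref{liouville} and \ref{holder}, and Theorem \ref{sharp} is proved in Section \ref{examples}.

\section{General preliminaries}\label{prelim}

\subsection{Notation and viscosity solutions}

We write $X[\xi]=\langle X\xi,\xi\rangle$, and we identify symmetric matrices with quadratic forms. The identity matrix is $I$, and $|E|$ is the Lebesgue measure of $E$. Solutions are continuous viscosity solutions, see \cite{CC,CIL}.

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $F(D^2u)=f$, let $\psi$ be smooth, and suppose that $u(x)-u(y)-\psi(x,y,t)$ has a local maximum at a point $(x,y,t)$, where $t$ is a real variable. Then for every $\varepsilon>0$ there are $X,Y\in\mathcal S^n$ such that $F(X)\ge f(x)$, $F(Y)\le f(y)$ and
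\begin{equation}\label{sums}
X[\xi']-Y[\xi]\le\big(D^2\psi(x,y,t)+\varepsilon I\big)[(\xi',\xi,s)]\qquad\text{for all }\xi',\xi\in\R^n,\ s\in\R.
\end{equation}
Here the theorem is applied with the zero function of $t$ as a third summand.

\subsection{The operator class $\mathcal E_J(\Lambda)$}

This class is invariant under the scalings $F\mapsto\rho F(\cdot/\rho)$, $\rho>0$. Its members are uniformly Lipschitz, so it is compact under locally uniform convergence. Applying \eqref{ell} to $-X^-\le X$ and to $-X^-\le0$, and using $n\in J$, we get
\begin{equation}\label{pucci}
F(X)\ge\tfrac1n\Tr X^+-\Lambda\Tr X^-=\mathcal M^-_{1/n,\Lambda}(X),
\end{equation}
where $\mathcal M^\pm_{\lambda,\Lambda}$ denote the Pucci operators. If $a_i>0$ for all $i\in J$, then $\Ma/\min_Ja_i$ belongs to $\mathcal E_J(\Lambda)$ with $\Lambda=\max_ia_i/\min_Ja_i$.

\section{Auxiliary results}\label{aux}

\subsection{Matrix inequalities}

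In the next two lemmas $J$ is an arbitrary set of indices.

\begin{lem}\label{path}
Let $X,B\in\mathcal S^n$. There are $s\in(0,1)$ and orthonormal eigenvectors $v_i$ of $X+sB$, with eigenvalues $\lambda_i(X+sB)$, such that
\[
\sum_{i\in J}B[v_i]\le\sum_{i\in J}\big(\lambda_i(X+B)-\lambda_i(X)\big).
\]
\end{lem}

\begin{proof}
By Rellich's theorem \cite[Chapter II]{Ka}, $X+sB$ has an orthonormal eigenbasis which is analytic in $s$. Hence, for all but finitely many $s\in(0,1)$, this basis can be ordered so that $\frac d{ds}\lambda_i(X+sB)=B[v_i]$. Sum over $J$ and integrate over $(0,1)$.
\end{proof}

\begin{lem}\label{gain}
Let $X,Z,W,T\in\mathcal S^n$, with $T>0$ and $0\le W\le T$. Suppose that
\begin{equation}\label{block}
X[\xi+k]+W[\xi]\le Z[\xi]+T[k]\qquad\text{for all }\xi,k\in\R^n,
\end{equation}
and that $\sum_{i\in J}(\lambda_i(Z)-\lambda_i(X))\le\mu$. Then there are orthonormal vectors $v_i$ and numbers $\ell_i\in[\lambda_i(X),\lambda_i(Z)]$, $i\in J$, such that
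\[
W[v_i]\le\mu,\qquad \ell_i^2\,T^{-1}[v_i]\le12\mu .
\]
\end{lem}

\begin{proof}
Taking $\xi=0$ in \eqref{block} gives $X\le T$. Therefore
\[
X'[\xi]=\sup_k\big\{X[\xi+k]-2T[k]\big\}
\]
is a quadratic form with $X\le X'$ and $-2T\le X'\le2T$. Since $T[k+k']\le2T[k]+2T[k']$, inequality \eqref{block} yields $X'[\xi+k]+W[\xi]\le Z[\xi]+2T[k]$. Hence
\[
(Z-W-X')[\xi]\ge2\langle X'\xi,k\rangle-4T[k].
\]
Choosing $k=\frac14T^{-1}X'\xi$, we find $X'+B\le Z$, where
\[
B=W+\tfrac14X'T^{-1}X',\qquad 0\le B\le2T.
\]
Lemma \ref{path}, applied to $X'$ and $B$, gives orthonormal $v_i$ with $B[v_i]\le\mu$ and $\ell_iv_i=X'v_i+sBv_i$, where $\ell_i=\lambda_i(X'+sB)$. Finally, $T^{-1}[X'v_i]\le4B[v_i]$ and $T^{-1}[Bv_i]\le2B[v_i]$.
\end{proof}

\begin{lem}\label{det}
Let $S>0$ and $0\le W\le S^{-1}$. For any orthonormal vectors $v_1,\dots,v_m$,
\[
\det(SW)\le\prod_{i=1}^mW[v_i]\,S[v_i].
\]
\end{lem}

\begin{proof}
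Let $V$ be the matrix with columns $v_i$. The eigenvalues of $S^{1/2}WS^{1/2}$ lie in $[0,1]$. By interlacing, its determinant is at most that of its compression to the range of $S^{-1/2}V$, which equals $\det(V^TWV)/\det(V^TS^{-1}V)$. Now use $V^TS^{-1}V\ge(V^TSV)^{-1}$ and Hadamard's inequality.
\end{proof}

\subsection{The Lipschitz estimate}

The following result is due to Caneti and Ferrari \cite{CF}. We include the short proof.

\begin{lem}\label{lip}
Let $F\in\mathcal E_{\{1,n\}}(\Lambda)$ and $F(D^2u)=f$ in $B_1$, with $|u|\le1$ and $|f|\le1$. Then the Lipschitz constant of $u$ in $B_{1/4}$ is at most $L=L(n,\Lambda)$.
\end{lem}

\begin{proof}
Let $\phi(t)=t-t^{3/2}/3$, $x_0\in B_{1/4}$ and $L\ge16$. It suffices to show that
\[
u(x)-u(y)-L\phi(|x-y|)-32|y-x_0|^2\le0\quad\text{on }\overline B_{3/4}\times\overline B_{3/4}.
\]
At a positive maximum we would have $|y-x_0|<1/4$ and $0<t=|x-y|<1/4$, so the maximum would be interior. By \eqref{sums} we get \eqref{block} with $W=0$, $Z=Y+65I$ and $T=(2L/t)I$, and also $\lambda_1(X)\le1-L/(4\sqrt t)$. By \eqref{ell}, Lemma \ref{gain} applies with $\mu=2+65n\Lambda$. For large $L$ we have $\ell_1\le\lambda_1(X)+\mu\le-L/(8\sqrt t)$. Thus $L/128\le12\mu$, which is false for large $L$.
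\end{proof}

\subsection{Caps of a convex set}

Let $K\subset\overline B_1$ be compact and convex, with support function $h(e)=\max_{p\in K}p\cdot e$. For $\delta>0$ we set
\begin{align*}
K_\delta(e)&=\{p\in K:\ h(e)-p\cdot e\le\delta\},\\
E_\delta(e)&=\{\xi\in\overline B_1:\ h(e+\xi)+h(e-\xi)-2h(e)\le\delta\}.
\end{align*}
The first set is a cap of $K$. The second is a symmetric convex body, which measures how far $e$ can move before the cap changes. By convexity, $E_{N\delta}(e)\subset NE_\delta(e)$ for $N\ge1$.

\begin{lem}\label{caps}
Let $\nu$ be a finite Borel measure on $K$, let $\mathcal D$ be a closed ball of radius at most $1$, and let $\delta>0$. For all $e$ in a subset of $\mathcal D$ of measure at least $|\mathcal D|/2$,
\[
\nu(K_\delta(e))\le C_n\,\nu(K)\,\frac{|E_\delta(e)|}{|\mathcal D|}.
\]
\end{lem}

\begin{proof}
For a convex body $\Sigma$ with centroid $c$ and $0<\theta<1$, put $\Sigma^\theta=c+\theta(\Sigma-c)$. We recall that $c-\frac1n(\Sigma-c)\subset\Sigma$. Consequently, an affine function $\ell\ge0$ on $\Sigma$ satisfies
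\begin{equation}\label{aff}
\max_\Sigma\ell\le(n+1)\ell(c)\le2(n+1)\min_{\Sigma^{1/2}}\ell .
\end{equation}

For $p\in K$ let $g_p(e)=h(e)-p\cdot e$, a non-negative convex $2$-Lipschitz function. Only those $p$ with $\min_{\mathcal D}g_p\le\delta$ are relevant. For them, the convex bodies $\Sigma(p)=\mathcal D\cap\{g_p\le2\delta\}$ have volume bounded away from zero. We can therefore choose a maximal finite family $\{p_i\}$ for which the sets $\Sigma(p_i)^{1/2}$ are disjoint.

Set $N=8(n+1)$ and $\Sigma_i=\mathcal D\cap\{g_{p_i}\le N\delta\}$. The homothety of ratio $1/N$ centered at a minimum point of $g_{p_i}$ on $\mathcal D$ maps $\Sigma_i$ into $\Sigma(p_i)$. Hence
\begin{equation}\label{pack}
\sum_i|\Sigma_i|\le(2N)^n|\mathcal D|.
\end{equation}
Moreover, each $\Sigma(p)$ lies in some $\Sigma_i$. Indeed, $\Sigma(p)^{1/2}$ meets some $\Sigma(p_i)^{1/2}$. The affine function $\ell=g_{p_i}-g_p+2\delta$ satisfies $\ell\ge g_{p_i}\ge0$ on $\Sigma(p)$, and $\ell\le4\delta$ at a common point. By \eqref{aff}, $g_{p_i}\le N\delta$ on $\Sigma(p)$.

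By \eqref{pack} there is $\theta=\theta(n)>0$ such that $\bigcup_i(\Sigma_i\setminus\Sigma_i^{1-\theta})$ has measure at most $|\mathcal D|/4$. Let $e\in\mathcal D$ lie outside this union, let $p\in K_\delta(e)$, and take $i$ with $\Sigma(p)\subset\Sigma_i$. Then $e\in\Sigma_i^{1-\theta}$. If $c_i$ is the centroid of $\Sigma_i$ and $\xi\in\frac\theta n(\Sigma_i-c_i)$, it follows that $e\pm\xi\in\Sigma_i$, and so $h(e+\xi)+h(e-\xi)-2h(e)\le2N\delta$. Thus $\frac\theta{2nN}(\Sigma_i-c_i)\subset E_\delta(e)$, which gives
\[
|\Sigma(p)|\le C_n|E_\delta(e)|\qquad\text{for all }p\in K_\delta(e).
\]
On the other hand, by Fubini's theorem,
\[
\int_{\mathcal D}\int_{K_\delta(e)}\frac{d\nu(p)}{|\Sigma(p)|}\,de\le\nu(K).
\]
The inner integral is therefore at most $4\nu(K)/|\mathcal D|$ outside a set of measure $|\mathcal D|/4$. The two bounds together prove the lemma.
\end{proof}

\section{The volume comparison}\label{abp}

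Let $u$ be Lipschitz in $\R^n$, with $Du\in K$ almost everywhere, where $K$ and $h$ are as above. Then $u(x)-u(y)\le h(x-y)$ for all $x,y$. We define the \emph{deficit} of a segment by
\[
d_u(y,t,e)=h(e)-\frac{u(y+te)-u(y)}t\ge0,\qquad t>0.
\]
The next proposition transfers a lower bound for the deficit from long segments to arbitrarily short ones. It is our substitute for the Harnack inequality for derivatives.

\begin{prop}\label{key}
Let $J$ be admissible, $0<r\le1/4$ and $\eta>0$. There is $\delta_*=\delta_*(n,\Lambda,r,\eta)>0$ with the following property. Let $u$ be as above and solve $F(D^2u)=0$ in $\R^n$, with $F\in\mathcal E_J(\Lambda)$. Suppose that, for some unit vector $e_0$,
\begin{equation}\label{top}
d_u(y,1,e)\ge\eta\qquad\text{for }|y|\le r,\quad|e-e_0|\le2r.
\end{equation}
Then there is $e\in\mathcal D=\overline B_r(e_0)$ such that $d_u(y,t,e)>\delta_*$ for all $|y|\le r/4$ and $0<t\le1$.
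\end{prop}

\begin{proof}
The letters $c,C,t_0$ denote positive constants depending only on $n$, $\Lambda$ and $r$. Let $M\ge\max(8,1/r)$ be a large integer, to be chosen in terms of the same quantities. We put
\[
\sigma=\frac1{15n},\qquad\delta_l=\eta\exp(-5Ml)\quad(0\le l\le24M),\qquad\delta_*=\tfrac12\delta_{24M},
\]
and we assume that the conclusion is false.

\vskip0.2cm
\emph{Step 1. Choice of a level and of a direction.} For $\zeta\in B_1$ and $e\in\mathcal D$ define
\begin{align*}
\varphi_\zeta(y,t)&=t^\sigma-8r^{-2}|y|^2+\zeta\cdot y,\\
\Gamma_l(e,\zeta)&=\sup\{\varphi_\zeta(y,t):\ |y|\le r,\ 0<t\le1,\ d_u(y,t,e)<\delta_l\}.
\end{align*}
In this range $\varphi_\zeta\le2$. Also, $\varphi_\zeta\ge-1$ if $|y|\le r/4$, and $\varphi_\zeta\le-6$ if $|y|=r$. By our assumption, $-1\le\Gamma_l\le\Gamma_{l-1}\le2$. These functions are lower semicontinuous, and $r$-Lipschitz in $\zeta$.

Choose $l\ge1$ such that the average of $\Gamma_{l-1}-\Gamma_l$ over $\mathcal D\times B_1$ is at most $1/(8M)$, and set $\delta=\delta_l$. By Chebyshev's inequality, for $e$ outside a set of measure $|\mathcal D|/4$, the set
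\[
\mathcal Z=\{\zeta\in B_1:\ \Gamma_{l-1}(e,\zeta)\le\Gamma_l(e,\zeta)+1/M\}
\]
has measure at least $|B_1|/2$. We fix such an $e$ for which the conclusion of Lemma \ref{caps} also holds, at the level $900\delta$, with $\nu$ the image under $Du$ of Lebesgue measure on $B_1$.

Subtracting a linear function from $u$, and translating $K$ accordingly, changes neither the deficits nor the equation. Subtracting $p\cdot x$, where $p\in K$ and $p\cdot e=h(e)$, we may thus assume that $h\ge0$ and $h(e)=0$. By John's theorem there is $Q\in\mathcal S^n$, $0<Q\le I$, with $Q\overline B_1\subset E_\delta(e)\subset\sqrt n\,Q\overline B_1$. Then
\begin{equation}\label{cone}
0\le h(e+Q\omega)\le\delta\qquad\text{for }|\omega|\le1,
\end{equation}
and Lemma \ref{caps} gives
\begin{equation}\label{upper}
\big|\{x\in B_1:\ -e\cdot Du(x)\le900\delta\}\big|\le C\det Q .
\end{equation}
We will show that this set has measure at least $cM^{1/2}\det Q$.

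\vskip0.2cm
\emph{Step 2. Optimal segments.} For $(y,t,\omega)\in\overline B_r\times(0,1]\times\overline B_1$ and a small $\varepsilon>0$, let $e_\omega=e+Q\omega/M$ and
\begin{align*}
H(y,t,\omega)&=\delta(2+60|\omega|^2)+\frac{\varepsilon-u(y+te_\omega)+u(y)}t,\\
\Phi_\zeta(y,t,\omega)&=\varphi_\zeta(y,t)-\frac1M\log\frac{H(y,t,\omega)}\delta .
\end{align*}
By \eqref{cone},
\begin{equation}\label{H}
H\ge\delta+60\delta|\omega|^2+d_u(y,t,e_\omega)+\varepsilon/t .
\end{equation}
Thus $G(\zeta)=\max\Phi_\zeta$ is attained, and $G$ is convex and $r$-Lipschitz. If $d_u(y,t,e)<\delta$ and $\varepsilon\le\delta t$, then $H(y,t,0)\le4\delta$. We apply this to almost maximizing pairs in the definition of $\Gamma_l$, for $\zeta$ in a fine finite net. Since $\log4<2$, we can fix $\varepsilon$ so that
\begin{equation}\label{Glow}
G(\zeta)\ge\Gamma_l(e,\zeta)-2/M\qquad\text{for all }\zeta\in B_1.
\end{equation}

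We claim that, if $\zeta\in\mathcal Z$, every maximum point of $\Phi_\zeta$ satisfies
\begin{equation}\label{interior}
|y|<r,\qquad t<1,\qquad|\omega|<1,\qquad\delta\le H\le55\delta .
\end{equation}
Indeed, \eqref{Glow} gives $\varphi_\zeta(y,t)\ge-2$, so that $|y|<r$. It also gives $H\le\exp(4M)\delta<\eta$, so that $t<1$ by \eqref{top} and \eqref{H}. Next, let $t'=(1-1/M)t$. Since $te_\omega-t'e=\frac tM(e+Q\omega)$, we get from \eqref{cone}
\[
u(y+t'e)-u(y)\ge u(y+te_\omega)-u(y)-t\delta\ge-2tH .
\]
Hence $d_u(y,t',e)\le4H<\delta_{l-1}$, and
\[
\varphi_\zeta(y,t)\le\varphi_\zeta(y,t')+1/M\le\Gamma_{l-1}(e,\zeta)+1/M\le\Gamma_l(e,\zeta)+2/M.
\]
Comparing with \eqref{Glow}, we find $H\le\exp(4)\delta\le55\delta$. Then $|\omega|<1$ by \eqref{H}, and the claim is proved.

For $\tau\in\{1,\frac12,\frac14,\dots\}$, let $\mathcal Z_\tau$ be the set of $\zeta\in\mathcal Z$ at which $G$ is twice differentiable and for which $\Phi_\zeta$ has a maximum point with $\tau/2\le t\le\tau$. By Alexandrov's theorem these sets cover almost all of $\mathcal Z$. As $\sum\tau^\sigma<\infty$, we can fix $\tau$ with
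\begin{equation}\label{Ztau}
|\mathcal Z_\tau|\ge c\tau^\sigma .
\end{equation}
We set
\[
S=\frac\tau8\,Q,\qquad W=W(\zeta)=\big(D^2G(\zeta)+S\big)^{-1},
\]
so that $0<W\le S^{-1}$. In Steps 3--6 we prove that
\begin{equation}\label{jac}
\det(SW)\le CM^{-1/2}\tau^{n+\sigma}\qquad\text{for }\zeta\in\mathcal Z_\tau .
\end{equation}

\vskip0.2cm
\emph{Step 3. Second order conditions.} Fix $\zeta\in\mathcal Z_\tau$ and a corresponding maximum point $(\hat y,\hat t,\hat\omega)$, and write $\hat e=e_{\hat\omega}$. Note that $|\hat e|\le2$ and $DG(\zeta)=\hat y$. For small $\zeta'$ we have
\[
\Phi_\zeta(y,t,\omega)+\zeta'\cdot y\le G(\zeta+\zeta')\le G(\zeta)+\zeta'\cdot\hat y+\tfrac12W^{-1}[\zeta'].
\]
Taking $\zeta'=W(y-\hat y)$, we obtain, for $y$ near $\hat y$,
\[
H(y,t,\omega)\ge\Theta(y,t):=\delta\exp\Big(M\big(\varphi_\zeta(y,t)+\tfrac12W[y-\hat y]-G(\zeta)\big)\Big),
\]
with equality at the maximum point. We now use $x=y+te_\omega$ as a variable in place of $\omega$. By \eqref{interior}, the function $u(x)-u(y)-\psi(x,y,t)$ has an interior local maximum, where
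\[
\psi=t\delta(2+60|\omega|^2)-t\Theta(y,t),\qquad\omega=MQ^{-1}\Big(\frac{x-y}t-e\Big).
\]

From now on all quantities are evaluated at this point, and we write $t$ for $\hat t$. Let $b=D_y\varphi_\zeta$, so that $|b|\le C$. The second derivative of $t\Theta$ in the direction $(\xi,s)$, divided by $Mt\Theta$, equals
\begin{multline*}
M(\sigma t^{\sigma-1}s+b\cdot\xi)^2+\sigma(1+\sigma)t^{\sigma-2}s^2+\frac{2s}t\,b\cdot\xi-\frac{16}{r^2}|\xi|^2+W[\xi]\\
\ge M(\sigma t^{\sigma-1}s+b\cdot\xi)^2+\sigma^2t^{\sigma-2}s^2-Ct^{-\sigma}|\xi|^2+W[\xi].
\end{multline*}
Consider the first term of $\psi$. In the direction $(\xi+s\hat e,\xi,s)$ the vector $\omega$ is constant, so this term is affine. In the direction $(\xi+k,\xi,0)$ its second derivative is $120\,\delta M^2|Q^{-1}k|^2/t$. After division by $Mt\Theta$ this is at most $\frac{15}2M|S^{-1}k|^2$.

We apply \eqref{sums}, divide the matrices by $Mt\Theta$, and rescale $F$ accordingly. We obtain $X,Y$ with $F(X)\ge0\ge F(Y)$ such that, for $Z=Y+Ct^{-\sigma}I$ and all $\xi,k,s$,
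\begin{align}
X[\xi+s\hat e]+W[\xi]&\le Z[\xi]-\kappa(s+\gamma\cdot\xi)^2-c\,t^{\sigma-2}s^2,\label{one}\\
X[\xi+k]+W[\xi]&\le Z[\xi]+8M|S^{-1}k|^2.\label{two}
\end{align}
Here $\kappa=M\sigma^2t^{2\sigma-2}$ and $\gamma=t^{1-\sigma}b/\sigma$. In particular $X\le Z$, and \eqref{ell} gives
\begin{equation}\label{close}
\sum_{i\in J}\big(\lambda_i(Z)-\lambda_i(X)\big)\le F(Z)-F(X)\le F(Z)-F(Y)\le Ct^{-\sigma}\le\frac CM\,\kappa .
\end{equation}
By \eqref{two} we may use Lemma \ref{gain} with $T=8MS^{-2}\ge W$. It provides orthonormal vectors $v_i$ and numbers $\ell_i\in[\lambda_i(X),\lambda_i(Z)]$, $i\in J$, with
\begin{equation}\label{vi}
W[v_i]\le Ct^{-\sigma},\qquad S[v_i]\le t,\qquad|\ell_i|\,S[v_i]\le CM^{1/2}t^{-\sigma/2}.
\end{equation}
The middle inequality simply follows from $S\le tI$.

\vskip0.2cm
\emph{Step 4. The outer eigenvalues are large.} Suppose that $Z\le-c\kappa I$ on a subspace $V$ of dimension $i$, where $0\le i<m_-$. Since $|\gamma|\le C$, inequality \eqref{one} gives
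\[
X[\xi+s\hat e]\le-c'\kappa(|\xi|^2+s^2)\qquad\text{for }(\xi,s)\in V\times\R .
\]
Thus $V+\R\hat e$ has dimension $i+1$, and $\lambda_{i+1}(X)\le-c''\kappa$. As $i+1\in J$, it follows from \eqref{close} that $\lambda_{i+1}(Z)\le-c''\kappa/2$ if $M$ is large. Starting from $V=\{0\}$, we conclude by induction that
\begin{equation}\label{low}
\ell_i\le-c\kappa\qquad\text{for }i\le m_- .
\end{equation}
If $t\le t_0$ with $t_0$ small, then $|\gamma\cdot\hat e|\le1/2$. Replacing $\xi$ with $\xi-s\hat e$ in \eqref{one}, we get
\[
Z[\xi-s\hat e]\ge X[\xi]+\kappa\big((1-\gamma\cdot\hat e)s+\gamma\cdot\xi\big)^2 .
\]
The same induction, applied to the pair $(-Z,-X)$, then yields
\begin{equation}\label{high}
\ell_i\ge c\kappa\qquad\text{for }i>n-m_+,\quad\text{if }t\le t_0 .
\end{equation}

\vskip0.2cm
\emph{Step 5. The determinant.} Put $\pi_i=W[v_i]\,S[v_i]$. By \eqref{vi}, we have $\pi_i\le Ct^{1-\sigma}$ for all $i\in J$, and
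\[
\pi_i\le CM^{-1/2}t^{2-4\sigma}\qquad\text{for the indices in \eqref{low} and \eqref{high}.}
\]
If $t>t_0$, then \eqref{low} and Lemma \ref{det} give $\det(SW)\le CM^{-1/2}$, which implies \eqref{jac}. If $t\le t_0$, we get
\[
\det(SW)\le\prod_{i\in J}\pi_i\le CM^{-1}t^{\,n-z+m_-+m_+-4n\sigma}.
\]
This proves \eqref{jac} when $z<m_-+m_+$.

\vskip0.2cm
\emph{Step 6. The case $z=m_-+m_+$ and $t\le t_0$.} Since $z<n/2$, the set $J$ has more than $m_-+m_+$ elements. Hence there is $j\in J$ with $m_-<j\le n-m_+$ and $j-1\notin J$. Let $\ell=\lambda_j(X)$. We decrease $t_0$ when necessary, and distinguish two cases.

If $|\ell|\ge t^{-4/3}$, then $|\ell_j|\ge t^{-4/3}/2$ by \eqref{close}. So \eqref{vi} gives the improved bound $\pi_j\le CM^{1/2}t^{4/3-2\sigma}$.

If $|\ell|<t^{-4/3}$, take a subspace $V$ of dimension $n-j+1$ on which $X\ge\ell I$. Whenever $\xi+s\hat e\in V$, inequality \eqref{one} and Young's inequality give
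\[
(Z-W)[\xi]\ge\ell\,|\xi+s\hat e|^2+c\,t^{\sigma-2}s^2\ge\big(\ell-Ct^{-2/3-\sigma}\big)|\xi|^2+\frac c2\,t^{\sigma-2}s^2 .
\]
Taking $\xi=0$ shows that $\hat e\notin V$. Thus these $\xi$ fill a space of dimension $n-j+2$, and $\lambda_{j-1}(Z-W)\ge\ell-Ct^{-2/3-\sigma}$. We also have $\lambda_{j-1}(Z)\le\lambda_j(Z)\le\ell+Ct^{-\sigma}$ and $Z-W\ge X$. Using \eqref{close}, we obtain
\[
\sum_{i\in J\cup\{j-1\}}\big(\lambda_i(Z)-\lambda_i(Z-W)\big)\le Ct^{-2/3-\sigma}.
\]
By Lemma \ref{path}, $W\le Ct^{-2/3-\sigma}I$ on a subspace of dimension $\#J+1$. This subspace contains a unit vector $v$ orthogonal to all $v_i$, $i\in J$. We add $v$ to the family in Lemma \ref{det}, which produces the extra factor $W[v]\,S[v]\le Ct^{1/3-\sigma}$.

In both cases there are at most $n$ factors, and each loses at most $4\sigma$ in the exponent. Therefore
\[
\det(SW)\le CM^{-1/2}t^{\,n+1/3-4n\sigma}.
\]
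Since $\frac13-4n\sigma=\frac1{15}\ge\sigma$, the proof of \eqref{jac} is complete.

\vskip0.2cm
\emph{Step 7. Conclusion.} The map $\zeta\mapsto DG(\zeta)+S\zeta+\frac\tau8e$ is the gradient of a strictly convex function. Let $\mathcal X$ be the image of $\mathcal Z_\tau$ under this map. By the area formula, \eqref{Ztau} and \eqref{jac},
\begin{equation}\label{lower}
|\mathcal X|\ge\int_{\mathcal Z_\tau}\frac{\det S}{\det(SW)}\,d\zeta\ge cM^{1/2}\det Q .
\end{equation}
A point of $\mathcal X$ has the form $x=y+\frac\tau8(e+Q\zeta)\in B_{3/4}$, where $(y,t,\omega)$ maximizes $\Phi_\zeta$ and $\tau/2\le t\le\tau$. Consider the polygonal path
\[
y\ \longrightarrow\ x\ \longrightarrow\ x+\tfrac\tau8e\ \longrightarrow\ y+te_\omega .
\]
Its last side is $(t-\frac\tau4)(e+Q\omega')$, where $|\omega'|\le(\frac tM+\frac\tau8)/(t-\frac\tau4)\le1$. By \eqref{cone}, the increments of $u$ along the first and the last side add up to at most $\delta\tau$. By \eqref{interior}, the increment along the whole path is at least $-55\delta\tau$. Hence $u(x+\frac\tau8e)-u(x)\ge-56\delta\tau$.

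The function $w=-e\cdot Du$ is non-negative, and we have just shown that
\[
\int_0^1\int_{\mathcal X}w\big(x+\tfrac{s\tau}8e\big)\,dx\,ds\le448\,\delta\,|\mathcal X|.
\]
So, for some $s$, we have $w\le900\delta$ on at least half of the set $\mathcal X+\frac{s\tau}8e\subset B_1$. For large $M$, \eqref{lower} then contradicts \eqref{upper}.
\end{proof}

\section{Liouville theorems}\label{liouville}

\begin{proof}[Proof of Theorem \ref{liou}]
We may assume that $u$ is $1$-Lipschitz and $u(0)=0$. Let $K$ be the closed convex hull of the gradients of $u$ at its points of differentiability. Then
\begin{equation}\label{zero}
\inf_{y,t}d_u(y,t,e)=0\qquad\text{for every }e\in\R^n.
\end{equation}
Choose $R_j\to\infty$ such that $u_j(x)=u(R_jx)/R_j$ converges locally uniformly to a function $U$. Each $u_j$ solves an equation of the class $\mathcal E_J(\Lambda)$, and $Du_j\in K$. Moreover $U\le h$, and $\mathcal M^-_{1/n,\Lambda}(D^2U)\le0$ by \eqref{pucci}.

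Suppose that $U(e_0)<h(e_0)$ for some $e_0$. Multiplying all $R_j$ by a constant, we may assume $|e_0|=1$. By continuity there are $r\le1/4$ and $\eta>0$ such that $u_j$ satisfies \eqref{top} for all large $j$. Let $\delta_*$ be given by Proposition \ref{key}. By \eqref{zero} and compactness there are finitely many pairs $(y_i,t_i)$ such that $\min_id_u(y_i,t_i,e)<\delta_*$ for every $e\in\overline B_r(e_0)$. Since
\[
d_{u_j}(y_i/R_j,t_i/R_j,e)=d_u(y_i,t_i,e),
\]
this contradicts Proposition \ref{key} for large $j$.

Therefore $U=h$. For each $p\in K$, the function $U(x)-p\cdot x$ is then a non-negative Pucci supersolution which vanishes at the origin. It vanishes identically by the strong maximum principle \cite[Proposition 4.9]{CC}. So $K$ is a single point, and $u$ is affine.
\end{proof}

To complete the picture for $n\le5$ we also need the operators with only two non-zero weights. For them we use the concavity maximum principle, in the spirit of \cite{Ko,ALL}.

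\begin{lem}\label{twoweights}
Let $F=a_1\lambda_1+a_n\lambda_n$ with $a_1,a_n>0$. Every globally Lipschitz solution of $F(D^2u)=0$ in $\R^n$ is affine.
\end{lem}

\begin{proof}
Since $-u$ solves an equation of the same type, it suffices to prove that $u$ is convex. Suppose not, and let $u$ be $1$-Lipschitz. For $x_0,x_1,x_2\in\R^n$ and $s\in[0,1]$ put $\bar x=sx_1+(1-s)x_2$ and
\begin{align*}
\Psi={}&u(x_0)-su(x_1)-(1-s)u(x_2)\\
&-ms(1-s)|x_1-x_2|^2-\eta^{-1}|x_0-\bar x|^2-\mu(|x_1|^2+|x_2|^2).
\end{align*}
We can fix $m,\eta>0$ so that $\max\Psi\ge2\eta$ for all small $\mu>0$. Since $\Psi\le\eta/4+2s(1-s)|x_1-x_2|$, we have $0<s<1$ and $|x_1-x_2|\ge\eta$ wherever $\Psi\ge\eta$.

Replace $u(x_0)$ with a sup-convolution, and $u(x_1)$, $u(x_2)$ with an inf-convolution, both uniformly close to $u$. The resulting function is locally semiconvex. By Jensen's lemma \cite[Lemma A.3]{CIL}, its Hessian is at most $\mu I$ at some point where $\Psi\ge\eta$ and the three convolutions are twice differentiable. Their Hessians $X_0,X_1,X_2$ satisfy $F(X_0)\ge0$ and $F(X_1),F(X_2)\le0$. Set
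\[
X=X_0-\mu I,\qquad Z[\xi]=\sup_k\big\{X[\xi+k]-2\eta^{-1}|k|^2\big\}.
\]
Variations of $(x_0,x_1,x_2)$ show that $Z$ is a finite quadratic form, with
\begin{multline}\label{conc}
Z[s\xi_1+(1-s)\xi_2]\le sX_1[\xi_1]+(1-s)X_2[\xi_2]\\
+2ms(1-s)|\xi_1-\xi_2|^2+3\mu(|\xi_1|^2+|\xi_2|^2).
\end{multline}
Variations of $(x_0,s)$ give $Z[x_1-x_2]\le-2m|x_1-x_2|^2+\mu$. Thus $\lambda_1(Z)\le-2m+C\mu$, with $C$ independent of $\mu$.

Write $\bar\lambda_i=s\lambda_i(X_1)+(1-s)\lambda_i(X_2)$. Taking $\xi_1=\xi_2$ in \eqref{conc}, we get $\lambda_n(Z)\le\bar\lambda_n+6\mu$. Next, let $\xi_1,\xi_2$ be unit eigenvectors for $\lambda_1(X_1),\lambda_1(X_2)$, and let $\theta=s(1-s)|\xi_1-\xi_2|^2\in[0,1]$. Then $|s\xi_1+(1-s)\xi_2|^2=1-\theta$, and \eqref{conc} gives
\[
\lambda_1(Z)\le\bar\lambda_1+\theta\big(\lambda_1(Z)+2m\big)+6\mu\le\bar\lambda_1+C\mu .
\]
Hence $F(Z)-F(X)\le C\mu$. Lemma \ref{gain}, with $J=\{1,n\}$, $W=0$ and $T=2\eta^{-1}I$, yields $\ell_1^2\le C\mu$. This contradicts $\ell_1\le\lambda_1(Z)\le-m$ for small $\mu$.
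\end{proof}

\section{$C^{1,\alpha}$ estimates}\label{holder}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that there is $\rho=\rho(n,\Lambda)\in(0,1/4]$ with the following property. If $F\in\mathcal E_J(\Lambda)$ and $F(D^2u)=f$ in $B_1$, with $|u|\le1$ and $|f|\le1$, then
\begin{equation}\label{flat}
|u-\ell|\le\rho/2\quad\text{in }B_\rho\qquad\text{for some affine function }\ell .
\end{equation}
Otherwise \eqref{flat} fails with $\rho=1/j$ for some $F_j,u_j,f_j$, for every $j\ge4$. By Lemma \ref{lip}, the functions $v_j(x)=j\,(u_j(x/j)-u_j(0))$ are uniformly Lipschitz in $B_{j/4}$. They solve equations of the class $\mathcal E_J(\Lambda)$ with right-hand sides bounded by $1/j$. By compactness and stability, a subsequence converges locally uniformly to a globally Lipschitz entire solution of a homogeneous equation of the same class. The limit is affine by Theorem \ref{liou}. Thus \eqref{flat} holds for some large $j$, a contradiction.

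By scaling we may assume $|u|\le1$ and $|f|\le1$. The function $2\rho^{-1}(u-\ell)(\rho x)$ satisfies the hypotheses of the claim again, since its right-hand side is $2\rho f(\rho x)$. Define $\alpha$ by $\rho^\alpha=1/2$. By iteration we get affine functions $\ell_m$ with $|u-\ell_m|\le\rho^{m(1+\alpha)}$ in $B_{\rho^m}$. The same argument applies in the ball of radius $1/2$ around each point of $\overline B_{1/2}$, and \eqref{est} follows from Campanato's characterization of $C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{traces}]
Case (i) is contained in Theorem \ref{main}. For (ii), fix $a_1,a_n>0$. We claim that, for some $j\ge4$, property \eqref{flat} holds with $\rho=1/j$ for all $\Ma$ with $a_2+\dots+a_{n-1}\le1/j$. If not, the compactness argument above leads to the limit operator $a_1\lambda_1+a_n\lambda_n$, and Lemma \ref{twoweights} gives a contradiction. Each $\Ma$ is invariant under scaling, so the iteration applies with $\varepsilon_0=1/j$.
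\end{proof}

\begin{proof}[Proof of Corollary \ref{five}]
Let $\Ma\in\mathcal A$. If only two weights are positive, we use Theorem \ref{traces}(ii). Otherwise the weights are positive on a set $J$ containing $1$ and $n$, with $z=1$ if $n=3,4$, and with $z=2$ if $n=5$. Such a set is admissible, and Theorem \ref{traces}(i) applies.

If $a_n=0$, then $u=|x_1|$ is a solution. Indeed, at a point of $\{x_1=0\}$ no smooth function touches $u$ from above, and any function touching from below has $\lambda_{n-1}\le0$. If $a_1=0$, take $u=-|x_1|$.
\end{proof}

\section{Counterexamples}\label{examples}

We use the Cartan cubic. It was brought into this subject by Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV,NV}, who constructed operators adapted to prescribed singular functions. Here the operator is prescribed, and their functions serve as barriers.

\begin{proof}[Proof of Theorem \ref{sharp}]
Identify $\R^5$ with the space of traceless symmetric $3\times3$ matrices, with $|x|^2=\Tr(x^2)$. For $0\le\varepsilon<1$ let
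\[
P(x)=\sqrt6\,\Tr(x^3),\qquad w_\varepsilon(x)=|x|^{\varepsilon-2}P(x).
\]
These functions are odd and invariant under conjugation by $SO(3)$, which acts by isometries. Every unit vector is conjugate to $\sqrt{2/3}\,{\rm diag}(c_1,c_2,c_3)$, with $c_l=\cos(\phi+2\pi l/3)$. There $P=g(\phi):=\cos3\phi=4c_1c_2c_3$.

At such a point the Hessian of an invariant function $w$ splits into its restriction to the plane of diagonal matrices and three eigenvalues $(\partial_iw-\partial_jw)/(x_i-x_j)$, where $x_i$ are the diagonal entries. For $w_\varepsilon$ we obtain, in the polar frame, the block and the eigenvalues
\begin{equation}\label{spec}
\begin{pmatrix}\varepsilon(1+\varepsilon)g&\varepsilon g'\\ \varepsilon g'&(\varepsilon-8)g\end{pmatrix},\qquad(\varepsilon-2)g-6c_l=\varepsilon g-8c_l^3,\quad l=1,2,3.
\end{equation}

(i) Let $\varepsilon=\beta/2$. If $g>0$, two of the $c_l$ are negative, because their sum is zero and their product is positive. The block in \eqref{spec} also has an eigenvalue which is at least $\varepsilon g$. Hence $\lambda_3(D^2w_\varepsilon)\ge\varepsilon g$. Where $g=0$, the spectrum is symmetric about zero. Since the eigenvalues are Lipschitz in $\phi$, it follows that $|\lambda_1+\lambda_5|+|\lambda_2+\lambda_4|\le C|g|$. Therefore $\Ma(D^2w_\varepsilon)\ge0$ in $\{P>0\}$ if $A\ge C/\varepsilon$.

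By \cite[Section 3]{FV}, the comparison principle holds for $\Ma$, and $\Ma(D^2u)=0$ has a unique solution in $B_1$ with $u=P$ on $\partial B_1$. Since $\Ma$ is odd and rotation invariant, uniqueness shows that $u$ is odd and invariant under conjugation. If $P(x)=0$, then $x$ is conjugate to $-x$, so $u(x)=0$. Comparison in $B_1\cap\{P>0\}$ gives $u\ge w_\varepsilon$ there. In particular $u(x)\ge|x|^{1+\varepsilon}$ along a radius. On the other hand $u(0)=0$, and $Du(0)=0$ because it is fixed by all conjugations. So $u$ is not $C^{1,\beta}$ near the origin.

(ii) The function $w_0$ is globally Lipschitz. By \eqref{spec}, the eigenvalues of its Hessian on the unit sphere are $0$, $-8g$ and $-8c_l^3$, $l=1,2,3$. Thus $\lambda_1<0=\lambda_3<\lambda_5$. By compactness, $\mathcal M^-_{1,\Lambda}(D^2w_0)\le0\le\mathcal M^+_{1,\Lambda}(D^2w_0)$ for large $\Lambda$. Hence $F(D^2w_0)=0$ away from the origin, where
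\[
F=\max\big\{\mathcal M^-_{1,\Lambda},\ \min\{\lambda_3,\mathcal M^+_{1,\Lambda}\}\big\}.
\]
Finally, $w_0$ is odd, homogeneous of degree one and not linear. So it is not differentiable at the origin, and no smooth function touches it there from either side. It is therefore a viscosity solution in $\R^5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika 35 (1988), 274--291.

\bibitem{BHPR} P. Blanc, J. Han, M. Parviainen and E. Ruosteenoja, \emph{Game-theoretic approach to H\"older regularity for PDEs involving eigenvalues of the Hessian}, Potential Anal. 59 (2023), 1995--2015.

\bibitem{BR} P. Blanc and J. D. Rossi, \emph{Games for eigenvalues of the Hessian and concave/convex envelopes}, J. Math. Pures Appl. 127 (2019), 192--215.

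\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, Providence, 1995.

\bibitem{CF} E. Caneti and F. Ferrari, \emph{Interior Lipschitz estimates for a class of degenerate elliptic equations}, arXiv:2612.08925 (2026).

\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika 17 (1970), 1--20.

\bibitem{FG} F. Ferrari and G. Galise, \emph{A regularity result for a class of non-uniformly elliptic operators}, Arch. Math. 118 (2022), 539--548.

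\bibitem{FV} F. Ferrari and A. Vitolo, \emph{Regularity properties for a class of non-uniformly elliptic Isaacs operators}, Adv. Nonlinear Stud. 20 (2020), 213--241; arXiv:1906.09778.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Ko} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{NTV} N. Nadirashvili, V. Tkachev and S. Vl\u adu\c t, \emph{A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012), 1589--1597.

\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, \emph{Singular solutions of Hessian elliptic equations in five dimensions}, J. Math. Pures Appl. 100 (2013), 769--784.

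\bibitem{OS} A. M. Oberman and L. Silvestre, \emph{The Dirichlet problem for the convex envelope}, Trans. Amer. Math. Soc. 363 (2011), 5871--5886.

\bibitem{V} A. Vitolo, \emph{Lipschitz estimates for partial trace operators with extremal Hessian eigenvalues}, Adv. Nonlinear Anal. 11 (2022), 1182--1200.

\end{thebibliography}

\end{document}
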